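# The fuzzy Potts model at $q=4$: Phase transition and arm exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Color each cluster of critical FK percolation with $q=4$ on $\mathbb Z^2$ red with probability $r$ and blue otherwise. We prove the predicted sharp transition at $r=1/2$: for $r<1/2$, every macroscopic red path follows a single FK cluster. From this we obtain all arm exponents, in the plane and in the halfplane, for every $r\ne1/2$. They were previously known only for $q<4$. The main tool is a pair of exact identities for the boundary contacts of a cluster. These also show that the halfplane one-arm probability of FK percolation at $q=4$ has order $(\log n)/n$.

## 1. Introduction

### 1.1. Coloring the clusters at $q=4$

The fuzzy Potts model is obtained from critical FK percolation with cluster weight $q$ by coloring the clusters independently, red with probability $r$ and blue otherwise. For $q\in[1,4)$, Köhler-Schindler and Lehmkuehler [KSL] computed its halfplane arm exponents and its polychromatic exponents in the plane, assuming conformal invariance of FK percolation. Liu, Sun, Yu and Zhuang [LSYZ] added the monochromatic exponent in the same range. Conformal invariance has since been obtained in [OAI] for $q\in[1,4]$ and in [ADHLM] for $q=4$.

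At $q=4$, the FK one-arm exponent [C+] and limits of spin correlations [CX, ADHLM] are known, but they do not describe the monochromatic connections. The method of [KSL] stops at this value for two reasons.

(i) The loops of $\mathrm{CLE}_4$ are disjoint. A monochromatic path between two macroscopic clusters must therefore use clusters that disappear in the limit.

(ii) The strong crossing estimates of [DMT] are no longer available.

Let $\mathbb H=\mathbb Z\times\mathbb Z_+$, $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$ and $\Lambda_{m,n}=\Lambda_n\setminus\Lambda_{m-1}$. A superscript $+$ denotes intersection with $\mathbb H$. For a word $\tau$ in the letters $R,B$, let $p_\tau(r,m,n)$ be the probability, at $q=4$, that $\Lambda_{m,n}$ is crossed by disjoint nearest-neighbor paths whose colors, read counterclockwise, spell $\tau$. Define $p_\tau^+(r,m,n)$ in the same way in $\mathbb H$ with free boundary conditions. Let $I(\tau)$ be the number of color changes of $\tau$ read cyclically. Exchanging the colors reduces $r>1/2$ to $r<1/2$.

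**Theorem 1.1.** *Let $q=4$ and $r\in(0,1/2)$. For every $\tau$, we have $p_\tau(r,m,n)=(m/n)^{\alpha_\tau+o(1)}$ as $n/m\to\infty$ with $m\ge|\tau|$, where*
$$
\alpha_\tau=\begin{cases}I(\tau)^2/8&\text{if both colors occur in }\tau,\\ 1/8&\text{if }\tau\text{ is all red},\\ (\arcsin\sqrt r)^2/(2\pi^2)&\text{if }\tau\text{ is all blue}.\end{cases}
$$

**Theorem 1.2.** *Let $q=4$ and $r\in(0,1/2)$. If $\tau$ has $j\ge0$ maximal blocks of letters $R$, then $p^+_\tau(r,m,n)=(m/n)^{j^2+o(1)}$ as $n/m\to\infty$ with $m\ge|\tau|$.*

These values are the limits as $q\uparrow4$ of the formulas in [KSL, LSYZ]. Taking $r=1/4$ shows that in the critical four-state Potts model, an arm of one given spin has exponent $1/8$, and an arm avoiding that spin has exponent $1/72$.

### 1.2. The phase diagram at $q=4$

A sharp transition at $r=1/2$ is predicted in [KSL, Section 1.2]. The next theorem proves it. Call a path *weak* if it may take diagonal steps, and *strong* if it takes nearest-neighbor steps. The *uniform distance* between paths is taken up to reparametrization.

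**Theorem 1.3.** *Let $q=4$, $r\in(0,1/2)$, $k\ge0$ and $\epsilon>0$. In $\Lambda_n$ with free boundary conditions, the following holds with probability tending to $1$. Every simple weak path with diameter at least $\epsilon n$ and at most $k$ blue vertices is within uniform distance $\epsilon n$ of an open path that passes through more than $k$ of its vertices.*

Macroscopic FK clusters stay away from the boundary. Hence the probability of a red left-right crossing of $\Lambda_n$ tends to $0$ for $r<1/2$, and by duality it tends to $1$ for $r>1/2$. The transition is also visible in Theorem 1.1. The one-arm exponent of a color equals $1/8$ at all densities below $1/2$, and it tends to $1/32$ as the density decreases to $1/2$.

We do not determine the exponents at the single remaining point $(q,r)=(4,1/2)$. Letting $q\uparrow4$ in [LSYZ] suggests a third value, $1/18$, for the one-arm exponent there.

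### 1.3. Overview

- Section 2 collects the inputs on FK percolation.
- Section 3 proves two exact identities for boundary contacts. They imply that a macroscopic cluster conditioned to touch the boundary at a given place touches it at least of order $\log^2n$ times on average, however rough the boundary is.
- Section 4 proves Theorem 1.3. We explore a color interface one cluster at a time. The identities provide a coordinate for its tip, whose drift has a definite sign when $r\neq1/2$. The guiding picture comes from [MSW], where conformally invariant explorations of $\mathrm{CLE}_4$ occur only for symmetric labels.
- Section 5 computes the FK exponents that we need, and Appendix A separates FK arms. Neither uses Sections 3 and 4.
- Section 6 proves Theorems 1.1 and 1.2.

**Notation.** From now on $q=4$ and $r\in(0,1/2)$. Distances are in the sup norm, and $\Lambda_n(z)$, $\Lambda_{m,n}(z)$ denote translates. For a box $Q$, the concentric box that is $a$ times larger is $aQ$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on fixed parameters. A *red path* is a weak path of red vertices.

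## 2. Background

### 2.1. FK percolation

For a finite induced subgraph $G$ of $\mathbb Z^2$, the critical free measure is
$$\phi_G(\omega)\propto2^{\#\text{open edges}}\,4^{\#\text{clusters}}.$$
Its limits on $\mathbb Z^2$ and $\mathbb H$ are denoted in the same way. We use the FKG inequality and monotonicity in $G$. We also use that, after some clusters have been revealed, the remaining graph carries its free measure.

By *RSW* we mean the result of [DST]: open and dual crossings of rectangles of bounded aspect ratio have probability bounded below, uniformly in boundary conditions imposed at a proportional distance. In particular, for some $c>0$ and every $G$,
$$\phi_G(\Lambda_m(z)\leftrightarrow\partial\Lambda_n(z))\lesssim(m/n)^c.\tag{2.1}$$
Revealing clusters one at a time also shows that the expected number of clusters of diameter at least $\delta n$ meeting $\Lambda_n$ is bounded in terms of $\delta$.

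**Lemma 2.1 (Mixing).** *Let $U,U'$ be sets of edges of $G$ at distance at least $\delta n$, with $\operatorname{diam}U\le n$. For all configurations $\eta$ on $U$ and $\zeta$ on $U'$, we have $\phi_G(\eta\mid\zeta)\asymp\phi_G(\eta\mid0)$, with constants depending only on $\delta$.*

*Proof.* By the FKG lattice condition, the ratio of the two sides increases with $\eta$. By RSW, given any $\eta$ and $\zeta$, there is probability at least $c'$ that no open path joins $U$ to $U'$. Reveal the clusters meeting $U'$. If they miss $U$, the remaining measure is dominated by $\phi_G(\cdot\mid0)$. Hence $c'\phi_G(1\mid\zeta)\le\phi_G(1\mid0)$ and $\phi_G(0\mid\zeta)\ge c'\phi_G(0\mid0)$. ∎

Thus events in separated regions are independent up to constants, and graphs that agree near a region induce comparable laws on it. Both facts remain true for events that also involve the colors of clusters contained in these regions.

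We will use the following *transfer principle*, which is in the spirit of the almost-arms of [KSL]. Let $G,G'$ agree within distance $\delta n$ of $U$. Let $A$ be the event that $U$ contains a path with at most $k$ blue vertices and with some property determined by $\omega$ on $U$. If $A$ is unlikely in $G'$, then it is unlikely in $G$.

Indeed, let $A^*\supset A$ be the same event after recoloring in red all clusters of diameter at least $\delta n/2$ that meet $U$. Mixing applies to $A^*$, and $\mathbb P(A^*)\le r^{-N}\mathbb P(A)+O(1/N)$ for every $N$.

### 2.2. Domains, loops and scaling limits

A *domain* is a finite connected set $D\subset\mathbb Z^2$ with connected complement. Let $\mathsf bD$ be the set of edges with exactly one endpoint in $D$. Their duals form a Jordan curve, the *contour*, which orders $\mathsf bD$ counterclockwise. If $C\cup D^c$ is connected, then every component of $D\setminus C$ is a domain.

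We represent $\omega$ by its loops on the medial lattice, with the edges outside $D$ closed. The loops are oriented so that they turn left at closed edges and right at open edges. Euler's formula gives $\phi_D(\omega)\propto2^{\#\text{loops}}$.

**Theorem 2.2.** *Consider discrete domains whose boundaries, rescaled by $1/n$, converge uniformly to a Jordan curve.*

(a) [ADHLM] *With free boundary conditions, the loops converge in law to nested $\mathrm{CLE}_4$, macroscopic loops being matched in the uniform distance.*

(b) [OAI] *With Dobrushin boundary conditions and converging marked points, the interface converges in law to chordal $\mathrm{SLE}_4$ in the uniform distance.*

The matching in (a) is one-to-one. Two loops with the same limit would be nested, and this is excluded by applying (a), or its dual, inside the outer one.

The loops of $\mathrm{CLE}_4$ are locally finite, simple, disjoint, and do not touch the boundary. Hence, for fixed $\epsilon$, the following has probability tending to $1$ as $n\to\infty$ and then $\delta\to0$:
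$$\begin{gathered}\text{no annulus }\Lambda_{\delta n,\epsilon n}(z)\text{ is crossed by four loop segments, and}\\ \text{no loop of diameter at least }\epsilon n\text{ comes within }\delta n\text{ of the boundary.}\end{gathered}\tag{2.2}$$
In particular, the restriction of $\omega$ to such an annulus has at most one crossing cluster. By mixing, (2.2) also holds locally in $\mathbb Z^2$ and $\mathbb H$.

### 2.3. Arm events for FK percolation

Let $A(s,S)$ be the existence of one of the following systems of arms across $\Lambda_{s,S}$, where $j\ge1$.

| Graph | Arms | $\alpha$ |
|---|---|---|
| $\mathbb Z^2$ | one open arm | $1/8$ |
| $\mathbb Z^2$ | $j$ open arms alternating with $j$ dual arms | $j^2/2$ |
| $\mathbb H$ | $j$ open arms separated by $j-1$ dual arms | $j^2$ |

Fix disjoint closed angular sectors, one for each arm, avoiding the boundary directions in the case of $\mathbb H$. Let $F(s,S)$ be the event that the arms can be chosen to stay in their sectors within $\Lambda_{s,2s}$ and $\Lambda_{S/2,S}$.

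**Proposition 2.3.** *Let $s$ be large enough and $S\ge16s$.*

(a) $\mathbb P(F(s,S))\asymp\mathbb P(A(s,S))$.

(b) *Let $S'\ge32S$, and let $H$ depend only on the edges in $\Lambda_{S/8}$ and the colors of clusters contained in it. Then*
$$\mathbb P(H\cap F(s,S)\cap F(s,S'))\gtrsim\mathbb P(H\cap F(s,S))\,\mathbb P(A(2S,S')).$$
*Together with (a) and mixing, this makes $\mathbb P(A(s,S))$ quasi-multiplicative.*

(c) $\mathbb P(A(s,S))=(s/S)^{\alpha+o(1)}$ *as* $S/s\to\infty$.

Parts (a) and (b) are proved in Appendix A, and part (c) in Section 5.

Write $h(n)=\phi_{\mathbb H}(0\leftrightarrow\partial\Lambda_n)$. By (a), mixing and finite energy, a vertex in the middle of a straight boundary piece of size $n$ is joined to an interior box of size comparable to $n$ with probability $\gtrsim h(n)$. FKG and RSW prolong this connection along tubes of comparable size at constant cost. We refer to this as *extension*.

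## 3. Boundary contacts: Exact identities and their consequences

### 3.1. Two identities

A cluster *touches* a boundary edge if it contains its inner endpoint. Let $K_G(x,y)$ and $K_G(a,x,y)$ be the $\phi_G$-probabilities that one cluster touches all the listed edges. They are zero if one of the inner endpoints is not in $G$.

Let $a\ne y$ be boundary edges of a domain $D$, and write $(a,y)$ for the open counterclockwise arc of $\mathsf bD$ between them. If a loop runs from $a$ to $y$, let $W(a,y)$ be its number of left turns minus its number of right turns strictly between them. This number does not depend on the loop, as one sees by closing the loop segment with a fixed curve outside $D$. Put $w(a,y)=W(y,a)-W(a,y)$.

**Proposition 3.1.** *For every domain $D$ and all distinct $a,y\in\mathsf bD$,*
$$\sum_{x\in\mathsf bD}K_D(x,y)=4,\tag{3.1}$$
$$\sum_{x\in(y,a)}K_D(a,x,y)-\sum_{x\in(a,y)}K_D(a,x,y)=w(a,y)K_D(a,y).\tag{3.2}$$

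The proof uses the edge switching of Smirnov [Sm]. Identity (3.1) is a form of the relation satisfied by the $q=4$ parafermionic observable in [D, DST].

*Proof.* The loop through $y$ is the outer boundary of its cluster. It visits exactly the boundary edges that the cluster touches, in their cyclic order, and it turns left at each of them.

Fix an edge $e$ inside $D$ and pair the configurations that differ only at $e$. In one of the two, $\omega$, a single loop visits $e$ twice, turning the same way both times. In the other, $\omega'$, this loop is split into two loops, which both turn the opposite way. We have $\phi_D(\omega')=2\phi_D(\omega)$. So the expected signed number of turns at $e$ of the loop through $y$ is zero. Its total signed number of turns is $4$, which proves (3.1).

On the event that $a$ and $y$ lie on the same loop, let $T_1$ and $T_2$ be the signed numbers of turns at $e$ of its two parts between $a$ and $y$. Set $T_1=T_2=0$ otherwise. A pair $(\omega,\omega')$ can contribute to $\mathbb E[T_1-T_2]$ only if the loop visiting $e$ in $\omega$ contains $a$ and $y$. There are two cases.

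- One part makes both visits. Then it makes one visit in $\omega'$, and the contributions cancel as before.
- Each part makes one visit. Then $T_1=T_2$ in $\omega$, while in $\omega'$ the edges $a$ and $y$ lie on different loops.

Thus $\mathbb E[T_1-T_2]=0$. Summing over $e$ leaves only the turns at boundary edges, which gives (3.2). ∎

If $D'\subset D$ are domains with a common boundary edge $y$, then (3.1) and monotonicity give
$$\sum_{x\in\mathsf bD'\setminus\mathsf bD}K_{D'}(x,y)=\sum_{x\in\mathsf bD}(K_D-K_{D'})(x,y)\ge\sum_{x\in\mathsf bD\setminus\mathsf bD'}K_D(x,y).\tag{3.3}$$

### 3.2. The logarithmic correction

We identify the boundary edges of $\mathbb H$ with the integers.

**Proposition 3.2.** *For $n\ge2$, we have $h(n)\asymp(\log n)/n$.*

*Proof.* Put $M(n)=nh(n)$. By Proposition 2.3, for every $\epsilon>0$,
$$M(n')\lesssim M(n)\max(n/n',n'/n)^\epsilon.$$
Mixing, extension and quasi-multiplicativity give $K_{\mathbb H}(0,u)\asymp h(u)^2$. For $u\le v$ they also give $K_{\mathbb H}(-u,0,v)\lesssim h(u)h(v)^2$, with a matching lower bound if $v\le2u$.

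In $\Lambda_N^+$ we have $W(0,u)=-1$ and $W(u,0)=3$, so $w(0,u)=4$. The three other sides contribute $O(Nh(N)^2)=o(1)$ to (3.2), so the identity passes to $\mathbb H$. Multiply it by $f(u)=\min(u,n)$ and sum over $u$. By translation invariance,
$$\sum_{u,v\ge1}\big(f(u)+f(v)-f(u+v)\big)K_{\mathbb H}(-u,0,v)=4\sum_{u\ge1}f(u)K_{\mathbb H}(0,u).$$
All sums involved converge absolutely.

The bracket lies between $0$ and $\min(u,v,n)$. It vanishes if $u+v\le n$, and it equals $n$ if $u,v\ge n$. So the estimates above show that the left side is $\asymp M(n)^3$. For $n=2^i$, the right side is comparable to $S_i:=\sum_{l\le i}M(2^l)^2$. Therefore
$$S_i-S_{i-1}=M(2^i)^2\asymp S_i^{2/3}.$$
This means that $S_i^{1/3}-S_{i-1}^{1/3}\asymp1$, and so $M(2^i)\asymp i$. ∎

### 3.3. Contacts with a rough boundary

**Lemma 3.3.** *Let $D$ be a domain, and let $\mathcal A$ be a square annulus whose hole meets $D^c$. Let $Q$ be a box with $3Q\subset D\cap\mathcal A$. If the side of $Q$ and both radii of $\mathcal A$ are comparable to $t$, then*
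$$\sum_{x\in\mathsf bD\cap\mathcal A}\phi_D(x\leftrightarrow Q)\gtrsim\log(2t).$$

*Proof.* For bounded $t$, use finite energy. Otherwise, cut $\mathcal A$ open along a line with at most one bend that passes straight through the middle of $Q$. Call the resulting domain $U$. Let $y$ be a boundary edge of $U$ at the center of $Q$, and let $D'$ be the component of $D\cap U$ at $y$.

The edges in $Q$ on the opposite side of the cut do not belong to $\mathsf bD'$. Otherwise $D$ would contain a circuit around a point of $D^c$. By (3.3) for $D'\subset U$ and by extension,
$$\sum_{x\in\mathsf bD'\setminus\mathsf bU}K_{D'}(x,y)\gtrsim t\,h(t)^2.$$
Each such $x$ belongs to $\mathsf bD$, and mixing gives $K_{D'}(x,y)\lesssim h(t)\phi_D(x\leftrightarrow Q)$. Now apply Proposition 3.2. ∎

Fix $L$ and put $\ell=\log n$. Call a domain *standard* if $\Lambda_{3n}^+\subset D\subset\Lambda_{Ln}^+$. Its *window* consists of the bottom edges in $[-n,n]$. The bottom edges in $[-2n,2n]$ are *near*, and all other boundary edges are *far*.

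**Lemma 3.4.** *Let $D$ be standard, let $a\in\mathsf bD$ have its inner endpoint outside $\Lambda_{3n}^+$, and let $y$ be in the window. Put $\nu=\sum_{x\text{ far}}K_D(a,x,y)/K_D(a,y)$. Then*
$$\nu\gtrsim\ell^2\qquad\text{and}\qquad 1+|w(a,y)|\lesssim\nu/\log\ell.$$

*Proof.* Condition throughout on the event that the cluster $C$ of $a$ touches $y$. For dyadic $s$, let $\nu_s$ be the expected number of far edges in $\Lambda_{s/2,4s}(a)$ touched by $C$. Then $\sum_s\nu_s\lesssim\nu$.

Fix a small $c_0>0$. To each $v\in D\cap\Lambda_{s,2s}(a)$ outside $\Lambda_{3n}^+$, assign the dyadic box containing it whose side $d$ is the largest power of two below
$$\min\big(\operatorname{dist}(v,D^c)/10,\ c_0s,\ c_0n\big).$$
Use the single vertex if this minimum is less than $1$. Call the box *thin* if the first term is the minimum, and *thick* otherwise. There are $O(1)$ thick boxes for each $s$. Let $N_{s,d}$ count the thin boxes of side $d$ met by $C$, and put $T_s=\sum_d(d/s)N_{s,d}$.

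The event that $C$ touches $y$ and meets a box $Q$ is increasing. If in addition $2Q$ contains an open circuit around $Q$, then $C$ touches every boundary edge joined to $Q$. For a thin box, apply FKG and Lemma 3.3 with an annulus centered at the closest point of $D^c$ (or finite energy, if $d$ is bounded). For given $d$, each edge is counted $O(1)$ times, so $\nu_s\gtrsim\log(2d)\,\mathbb E N_{s,d}$. Summing over $d$ gives
$$\mathbb E T_s\lesssim\nu_s/\log(2s).\tag{3.4}$$

For $s\le n/8$, the same argument with the annulus $\Lambda_{s/2,4s}(a)$ shows that $C$ meets a thick box with probability $\lesssim\nu_s/\log(2s)$. Since $C$ crosses $\Lambda_{s,2s}(a)$, either it meets a thick box or $T_s\gtrsim1$. Hence $\nu_s\gtrsim\log s$, and $\nu\gtrsim\ell^2$.

Up to a bounded error, the total turning of a simple arc is the sum of its windings around its two endpoints. The winding around $y$ is bounded because $D\subset\mathbb H$. The winding around $a$ may be computed along any path in $D$ from $a$ to $y$. Follow $C$ until it reaches $\Lambda_{3n}^+$, taking shortcuts so that each assigned box is traversed at most once, and then go straight to $y$. This gives $|w(a,y)|\lesssim\ell+\sum_sT_s$. Take expectations, using $T_s\lesssim s$ for $s\le\ell$ and (3.4) for $s>\ell$. ∎

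## 4. Scaling limit of the minority color

### 4.1. An exploration with a drift

Start from a standard domain $D_0$ and a boundary edge $a_0$, the *tip*, outside $\Lambda_{3n}^+$. At time $t$, label blue the boundary edges of $D_t$ from $a_t$ (included) counterclockwise to the window. Label red those from the window to $a_t$.

In step $t$, reveal the cluster $C_t$ touching $a_t$, and then its color. Let $D_{t+1}$ be the component of $D_t\setminus C_t$ containing the window. Its new boundary edges form one arc, because $C_t$ and $D_t^c$ are connected. Label this arc with the color of $C_t$, and let $a_{t+1}$ be the first blue edge.

A step is made only if $D_t$ is standard and $a_t$ is outside $\Lambda_{3n}^+$, and we may stop at any earlier stopping time. We also declare some steps *exceptional*, by a rule that depends on the past and on $C_t$, but not on its color. The rule must include the case where $C_t$ meets $\Lambda_{2n}^+$. An exceptional step ends the exploration without updating $D_t$.

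The union of the revealed clusters is the *hull*. Edges of $\mathsf bD_0$ are called *original*. Consecutive boundary edges share a face, so induction gives the following facts.

- **(E1)** Every non-original blue edge is adjacent to a strong blue path in the hull, which starts at an original blue edge that has served as the tip.
- **(E2)** Every non-original red edge is adjacent to a red path in the hull, which starts next to an original red edge.
- **(E3)** If the tip is original, then so are all blue edges.

Let $\psi(y)=(1-|y|/n)_+$ on the bottom edges. The *mass* of a set $I\subset\mathsf bD$ is $\sum_y\psi(y)\sum_{x\in I}K_D(x,y)$. Our coordinate for the tip is
$$Z_t=\sum_y\psi(y)\sum_{x\in[a_t,y)}K_{D_t}(x,y).$$

**Proposition 4.1.**

(a) *Let $Q$ be a box of side $\delta n$ with $3Q\subset D_0$, joined to the window by a tube of width $\delta n$ in $D_0$. The hull meets $Q$ with probability $O_\delta(1/\ell)$.*

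(b) *Let $\delta\le1/4$, and declare a step exceptional if $\operatorname{diam}C_t>\delta n$. Let $\theta$ be the probability that an exceptional step occurs. Uniformly in $\delta$ and $\beta\in(0,1]$,*
$$\mathbb P\big(\min_tZ_t\le Z_0-\beta\ell^2\big)\lesssim\beta^{-2}\big(\theta^{1/2}+\delta^c+1/\log\ell\big).$$

*Proof. Step 1: The range of $Z$.* If $D\supset\Lambda_{2n}^+$, then (3.3) with $D'=\Lambda_{2n}^+$ shows that the far edges have mass $O(n^2h(n)^2)=O(\ell^2)$.

For near edges $x,y$ at distance $d$, let $\Delta(x,y)$ be the $\phi_{\mathbb H}$-probability that a cluster of diameter at least $n$ touches both. By mixing and (2.1), $\Delta(x,y)\lesssim h(d)^2(d/n)^c$. Since $|\psi(x)-\psi(y)|\le d/n$,
$$\sum_{x,y\text{ near}}|\psi(x)-\psi(y)|\sqrt{\Delta(x,y)K_{\mathbb H}(x,y)}\lesssim\sum_{d\le4n}d\,h(d)^2(d/n)^{c/2}\lesssim\ell^2.\tag{4.1}$$

By (3.1), $2Z_t-3\sum_y\psi(y)$ is the weighted sum over $[a_t,y)$ minus the weighted sum over $(y,a_t)$. In this difference, a near pair $x<y$ has coefficient $\psi(y)-\psi(x)$. If one of $x,y$ is in the window, revealing the clusters that leave $\Lambda_{2n}^+$ shows that $0\le(K_{D_0}-K_{D_t})(x,y)\le\Delta(x,y)$. Hence
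$$|Z_t-Z_0|\lesssim\ell^2.\tag{4.2}$$

*Step 2: One step.* Let $\mathbb E_t$ denote expectation given the past, and put $k_t=K_{D_t}-K_{D_t\setminus C_t}\ge0$. Then $\mathbb E_tk_t(x,y)=K_{D_t}(a_t,x,y)$. Define the blue, red and far losses by
$$b_t=\sum_y\psi(y)\sum_{x\in[a_t,y)}k_t(x,y),\qquad \rho_t=\sum_y\psi(y)\sum_{x\in(y,a_t)}k_t(x,y),\qquad f_t=\sum_y\psi(y)\sum_{x\text{ far}}k_t(x,y).$$
Put $Y_t=\rho_t-b_t$. Identity (3.2) and Lemma 3.4 give
$$|\mathbb E_tY_t|\lesssim\frac{\mathbb E_tf_t}{\log\ell},\qquad\sum_y\psi(y)K_{D_t}(a_t,y)\lesssim\frac{\mathbb E_tf_t}{\ell^2}.\tag{4.3}$$

Let $E_t$ be the event that step $t$ is exceptional. Outside $E_t$, the new arc has mass $m_t=b_t+\rho_t$ by (3.3). Therefore
$$Z_{t+1}-Z_t=\tfrac12Y_t+\big(\mathbf 1_{\{C_t\text{ blue}\}}-\tfrac12\big)m_t.\tag{4.4}$$

*Step 3: Summing over the steps.* For any rule, let $\theta$ be the probability of an exceptional step. For near $x,y$, the sum $\mathbb E\sum_tk_t(x,y)$ is the probability that one revealed cluster touches both, so it is at most $\Delta(x,y)$. Also $\mathbb E\sum_tk_t(x,y)\mathbf 1_{E_t}\le\theta K_{\mathbb H}(x,y)$. Near pairs enter $Y_t$ with coefficient $\pm(\psi(x)-\psi(y))$, and $f_t\lesssim\ell^2$. So (4.1) yields
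$$\mathbb E\sum_t|Y_t|\mathbf 1_{E_t}\lesssim\theta^{1/2}\ell^2.\tag{4.5}$$

Put $\Phi=\mathbb E\sum_tm_t\mathbf 1_{E_t^c}$. Then $\mathbb E\sum_tf_t\le\Phi+O(\ell^2)$. Sum (4.4) over the non-exceptional steps and take expectations. By (4.2), (4.3) and (4.5),
$$\big(\tfrac12-r\big)\Phi\lesssim\ell^2+\Phi/\log\ell.$$
Since $r<1/2$, we conclude that
$$\Phi\lesssim\ell^2,\qquad\mathbb E\sum_tf_t\lesssim\ell^2.\tag{4.6}$$

*Step 4: Proof of (a).* Let $N$ be the total $\psi$-weight of the window edges touched by the hull. By (4.3) and (4.6), $\mathbb EN\lesssim1$. Let $X$ be the total weight of the window edges joined to an open circuit around $Q$ in $2Q$. This variable is increasing, and $\mathbb EX\gtrsim nh(n)\asymp\ell$ by extension.

If the hull meets $Q$, then it contains every such circuit. Otherwise, the unrevealed clusters contribute at most $\mathbb EX$ in conditional expectation, by monotonicity. Thus
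$$\mathbb EX\le\mathbb EN+\mathbb P(\text{the hull misses }Q)\,\mathbb EX,$$
which proves (a).

*Step 5: Proof of (b).* In a non-exceptional step, (3.3) bounds $m_t$ by the mass of the new edges created by removing the whole box of radius $\delta n$ around the tip. If such an edge $x$ is at distance $d$ from the corners of the box, then mixing and (2.1) give $K(x,y)\lesssim h(d)(d/n)^ch(n)$. Summing over $x$ and $y$ gives $m_t\lesssim\delta^c\ell^2$.

The increments of $Z$ are at most $m_t$ in absolute value. So its martingale part has variance $\lesssim\delta^c\ell^2\Phi\lesssim\delta^c\ell^4$. By (4.3)–(4.6), the expected total negative variation of its compensator is $\lesssim(\theta^{1/2}+1/\log\ell)\ell^2$. The inequalities of Doob and Markov give (b). ∎

### 4.2. Red paths near a free boundary

We first show that red paths do not run along a boundary, and then that they do not leave it.

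**Lemma 4.2.** *Let the contours of the domains $D_n/n$ converge uniformly to a Jordan curve $\gamma$, and let $\epsilon>0$. The probability that a red path of diameter at least $\epsilon n$ stays within $\delta n$ of the contour tends to $0$ as $n\to\infty$ and then $\delta\to0$.*

*Proof.* By compactness, we may fix a short arc of $\gamma$ with endpoints $z_1,z_2$. It is enough to treat the event $H$ that a red path within $\delta n$ of the rescaled arc joins the boxes $Q_i=\Lambda_{\delta n}(nz_i)$.

Choose a lattice halfplane that contains the arc in its interior and whose boundary line meets the inside of $\gamma$. By the transfer principle, we may intersect $D_n$ with this halfplane and keep the component bordering the arc. After a lattice symmetry and multiplication of $n$ by a constant, this domain is standard, with $\Lambda_{4n}^+$ away from the arc.

Reveal the clusters meeting $Q_1\cup Q_2$, and let $D_0$ be the component of the remainder that contains the window. By (2.2), these clusters are small with high probability. Fix an interior point $z$ of the arc, and let $I$ be the boundary arc spanned by the edges in a small fixed macroscopic neighborhood of $nz$. By Lemma 3.3, extension and FKG, the mass of $I$ is at least $\beta\ell^2$, with $\beta>0$ independent of $\delta$.

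On $H$, the red path and the two boxes trap every strong blue path of $D_0$ that starts from $I$. These blue paths and their neighbors stay in the $\delta_1n$-neighborhood $\mathcal N$ of the arc, where $\delta_1\to0$ as $\delta\to0$.

Explore from the first edge of $I$. Declare clusters of diameter more than $\delta_2n$ exceptional, and stop when the tip leaves $\mathcal N$. For fixed $\delta_2$, (2.2) shows that $\theta\to0$ in probability as $n\to\infty$ and then $\delta\to0$.

Suppose that $H$ holds and that no step is exceptional. By (E1), the exploration cannot stop before its tip has been an original edge beyond $I$. At that time, (E3) and monotonicity give $Z_t\le Z_0-\beta\ell^2$. Apply Proposition 4.1(b), and finally let $\delta_2\to0$. ∎

**Lemma 4.3.** *Let $D\subset\Lambda_{Ln}$ be a domain containing the $20n$-neighborhood of a connected set $P$. Consider red paths that stay at least $10n$ higher than the lowest point of $P$. The probability that such a path joins a weak neighbor of $D^c$ to $P$ tends to $0$, uniformly in $D$ and $P$.*

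*Proof.* Translate the lowest point of $P$ to $(0,4n)$. By the transfer principle, replace $D$ by the component of $D\cap\mathbb H$ containing $P$. Explore from the bottom edge $a_0=-4n$ for as long as possible, with only the clusters meeting $\Lambda_{2n}^+$ exceptional.

Let $T=[-6n,6n]\times[0,\delta n]$. With probability tending to $1$ as $n\to\infty$ and then $\delta\to0$, both of the following hold.

- The hull avoids $P$ and $\Lambda_{6n}^+\setminus T$, by Proposition 4.1(a).
- The strip $T$ contains no red path and no open path of diameter $n/4$, by Lemma 4.2, (2.2) and the transfer principle.

The last revealed cluster comes within distance $1$ of $\Lambda_{3n}^+$. So the last tip that was used is within $n/3$ of $(-3n,0)$ or of $(3n,0)$. In the first case, (E2) applied to the edge preceding that tip gives a red path of diameter $n/2$ in $T$, which is excluded.

In the second case, (E1) gives a strong blue path from the bottom segment $[-4n,-3n]$ to that tip, avoiding $P$, $\Lambda_{3n}^+$ and $\Lambda_{6n}^+\setminus T$. Join its end to the bottom line inside $T$. The resulting crosscut separates $P$ from the part of the contour outside $T$, and the red paths under consideration cannot cross it. ∎

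### 4.3. Proof of Theorem 1.3

Suppose that the conclusion fails with probability bounded below along a subsequence. By Skorokhod's theorem, we may assume that the rescaled loops converge almost surely. We may also assume this for the indicator of failure and for the indicators of the countably many events used below.

A *hole* is the square itself or the inside of a limit loop of even nesting level. Its *islands* are the outermost loops in it, together with their interiors. A *long red path* is a sequence of simple red paths whose rescaled Hausdorff limit, along a subsequence, is not a point. A *macroscopic cluster* is the sequence of clusters associated with a limit loop. We also count $\Lambda_n^c$ as one.

*Step 1: A long red path that avoids a macroscopic cluster does not have its limit in a boundary loop of that cluster.*

Given the cluster, its complement carries the free measure. Near a short arc of the loop, the relevant component of the complement agrees with domains converging to a Jordan domain. The other components on that side of the loop have diameter $o(n)$ there. A simple weak path cannot leave the main component and return to it, because the cluster is connected. So Lemma 4.2 and the transfer principle apply. We can sum over the clusters of diameter at least $\epsilon n$, since their expected number is bounded.

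*Step 2: If the limit $X$ of a long red path lies in a hole $\Omega$, then it lies in one island of $\Omega$.*

Collapse each island to a point. The islands are disjoint closed discs with diameters tending to zero, so by Moore's theorem [Mo] the image of $\overline\Omega$ is a closed disc. Suppose that $z_1,z_2\in X$ have different images. Choose two disjoint arcs in the quotient: one from $z_1$ to $\partial\Omega$, and one in the interior from $z_2$ to a point of $\Omega$ lower than all of $X$. Their preimages are disjoint continua.

Thicken these continua slightly to connected finite unions $S$ and $P$ of dyadic squares. We can do this so that $P$ is compactly contained in $\Omega$, the sets $S$ and $P$ are disjoint, and no island meets both. For some $\delta>0$ and all large $n$, the clusters meeting $nS$ then stay at distance $\delta n$ from $nP$.

Given these clusters, the component of their complement containing $nP$ is a domain carrying the free measure. Our red path enters this domain and reaches $nP$, while staying well above the lowest point of $nP$. By Lemma 4.3, applied at a small multiple of the scale $n$, this has probability tending to $0$ for each of the countably many choices of $S$, $P$ and $\delta$.

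*Step 3: A long red path that comes within $o(n)$ of a macroscopic cluster $C$ meets $C$.*

Suppose that it does not. If it lies outside the outer loop of $C$, consider a small macroscopic piece of it near $C$. By Step 2, the limit of this piece lies in the island of $C$, hence on its boundary. This contradicts Step 1.

If the path lies in a hole $\Omega$ of $C$, then Step 1 shows that its limit contains a point $z\in\Omega$. Follow the path from $z$ until it first comes within $\eta$ of $\partial\Omega$. By Step 2, this piece lies in an island containing $z$, for every small $\eta$. This is impossible, because islands are compact subsets of $\Omega$.

*Step 4: Every long red path meets a macroscopic cluster.*

Otherwise its limit meets no loop and avoids the boundary of the square, by Step 3. By Step 2 it lies inside an island. Since the path avoids the corresponding cluster, it lies in a hole of that cluster. Iterating gives infinitely many nested loops of diameter bounded below, a contradiction.

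*Step 5: Conclusion.* Take a sequence of paths with diameter at least $\epsilon n$ and at most $k$ blue vertices. It contains a long red path, which meets a macroscopic cluster $C$ by Step 4.

All subpaths avoiding $C$ have diameter $o(n)$. Otherwise, we could extend one back to $C$, and its first macroscopic red piece would contradict Step 3. Consecutive visits to $C$ are therefore at distance $o(n)$. By (2.2), they are joined by open paths of diameter $o(n)$. The concatenation of these open paths has the required properties for large $n$, which contradicts the assumed failure. ∎

## 5. Continuum exponents

Here we prove Proposition 2.3(c). By quasi-multiplicativity, it suffices to show that the upper and lower limits of $\mathbb P(A(\epsilon S,S))$ as $S\to\infty$ are both $\epsilon^{\alpha+o(1)}$ as $\epsilon\to0$.

### 5.1. Alternating arms

Mark $2j$ points $x_1,\dots,x_{2j}$ in this order on the top side of $\Lambda_{4S}$ or $\Lambda_{4S}^+$. Impose alternating boundary conditions, free on the arc containing the bottom side.

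The $j$ interfaces are tight by RSW, and each link pattern has probability bounded below. By (2.2), duality, mixing and RSW at the marked points, their limits are simple and disjoint and meet the boundary only at their endpoints. By Theorem 2.2(b), each limit curve is an $\mathrm{SLE}_4$ given the others. Given the link pattern, this property characterizes multiple $\mathrm{SLE}_4$ [BPW].

*The plane.* If all interfaces meet $\Lambda_{\epsilon S}$, then the arms exist. Conversely, the gluing of Appendix A attaches the arms of $F(\epsilon S,S)$ to the $2j$ boundary arcs at constant cost, and this forces all interfaces to reach $\Lambda_{\epsilon S}$.

Feng, Wu and Yang [FWY] prove that, for $\kappa\le4$ and any link pattern, all $j$ curves of a multiple $\mathrm{SLE}_\kappa$ come within $\epsilon$ of a given interior point with probability of order $\epsilon^{(16j^2-(4-\kappa)^2)/(8\kappa)}$. At $\kappa=4$ the exponent is $j^2/2$.

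*The halfplane.* Consider the nested pattern, in which $x_i$ is linked to $x_{2j+1-i}$, and let $\eta$ be the curve from $x_j$. If $\eta$ comes near the origin, then so do all the curves, and the arms exist.

Conversely, start from $F(\epsilon S,S)$. At constant cost, attach the arms to the arcs between the marked points, and join arm $i$ to arm $2j-i$ near the origin. This gives the nested pattern. The middle arm also forces two properties:

- $\eta$ reaches a half-disc of radius of order $\epsilon S$ around the origin before it enters a fixed neighborhood of the arc $[x_{j+1},x_{2j}]$;
- at that time, its tip is at an angle bounded away from the boundary direction leading towards $x_{2j}$.

Map to the upper halfplane with $x_{j+1}\mapsto\infty$. After a reflection if necessary, the order is $x_j<\dots<x_1<x<x_{2j}<\dots<x_{j+2}$, where $x$ is the image of the origin.

The nested multiple $\mathrm{SLE}_4$ consists of level lines of the Gaussian free field with staircase boundary values, because these lines have the resampling property above [WW]. So $\eta$ is an $\mathrm{SLE}_4(2,\dots,2,-2,\dots,-2)$. Until it enters the fixed neighborhood, its law has density bounded above and below with respect to $\mathrm{SLE}_4(2,\dots,2)$ with force points $x_{j-1},\dots,x_1$.

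For the latter process we use the one-point martingale method of [MW]. Let $g_t$ be its Loewner maps, $V^j_t$ its driving function, and $V^i_t=g_t(x_i)$ for $i<j$. By [SW],
$$M_t=g_t'(x)^{j^2}\prod_{i=1}^j\big(g_t(x)-V^i_t\big)^{-j}$$
is a local martingale, and weighting by $M$ adds a force point of weight $-4j$ at $x$. Let $\sigma$ be the hitting time of the half-disc of radius $\epsilon$ at $x$.

Koebe's theorem gives $M_t\lesssim\epsilon^{-j^2}$ for $t\le\sigma$. The weighted curve ends at $x$, and with positive probability it avoids the fixed neighborhood, if that is chosen small enough. This gives a lower bound of order $\epsilon^{j^2}$.

Under the angle condition, the segment from $\eta_\sigma$ to $x$ is at distance of order $\epsilon$ from $[x+\epsilon/2,\infty)$. It separates this ray from the right side of the curve and from $[x_j,x]$. Comparing extremal distances and then using Koebe's theorem, we get
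$$g_\sigma(x)-V^j_\sigma\lesssim g_\sigma(x+\epsilon/2)-g_\sigma(x)\lesssim\epsilon g_\sigma'(x).$$
So $M_\sigma\gtrsim\epsilon^{-j^2}$ on this event, and optional stopping gives the matching upper bound.

### 5.2. Clusters surrounding the origin

Let $N(s,S)$ be the number of clusters that contain an open circuit around the origin in $\Lambda_{s,S}$. For $u\in(0,1)$, put $a(u)=(\arccos u)^2/(2\pi^2)$.

**Lemma 5.1.** *The upper and lower limits of $\mathbb E[u^{2N(\epsilon S,S)}]$ as $S\to\infty$ are $\epsilon^{a(u)+o(1)}$. Those of the one-arm probability across $\Lambda_{\epsilon S,S}$ are $\epsilon^{1/8+o(1)}$.*

*Proof.* By mixing and Theorem 2.2(a), we may work with $\mathrm{CLE}_4$ in $(-2,2)^2$, taking $S=1$. By [SSW], the successive decrements $T$ of the logarithmic conformal radii of the loops around $0$ are i.i.d., with
$$\mathbb E e^{aT}=1/\cos(\pi\sqrt{2a})\quad(a<1/8),\qquad\mathbb P(T>t)\asymp e^{-t/8}.$$
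Let $L_\epsilon$ count these loops with conformal radius at least $\epsilon$. Since $u\,\mathbb Ee^{a(u)T}=1$, renewal theory gives $\mathbb Eu^{L_\epsilon}=\epsilon^{a(u)+o(1)}$.

Let $L^*$ count the loops around $0$ that are not contained in $(-1,1)^2$. Uniformize each loop by the unit disc, fixing $0$. The next loop then has an outer radius less than $1$, and these radii are i.i.d. By the Schwarz lemma, the outer radius of the $i$th loop is at most a constant times the product of the first $i$ of them. Hence $L^*$ has all exponential moments, and Hölder's inequality gives $\mathbb Eu^{L_{8\epsilon}-L^*}=\epsilon^{a(u)+o(1)}$.

Each surrounding cluster lies between two consecutive loops. By Koebe's theorem,
$$L_{8\epsilon}-L^*-2\le2N\le L_\epsilon+2,$$
which proves the first claim.

An open arm forces $L_{8\epsilon}\le L^*$. Letting $u\to0$ gives the upper bound $\epsilon^{1/8+o(1)}$. For the lower bound, require the first loop to surround $[-1,1]^2$ and the second to have conformal radius less than $\epsilon/2$. ∎

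## 6. From FK arms to colored arms

### 6.1. Good scales

Fix $\tau$ and let $k=|\tau|$. Choose $10^{-3}=\epsilon_0\gg\epsilon_1\gg\dots\gg\epsilon_{k+1}$. Call a dyadic scale $s$ *good* if the following two conditions hold.

- **(G1)** For $z\in\Lambda_{s,2s}$ and $i\le k$, the restriction of $\omega$ to $\Lambda_{2\epsilon_{i+1}s,\epsilon_is}(z)$ has at most one crossing cluster. In $\mathbb H$, it has none if the inner box meets the boundary line.
- **(G2)** Count all clusters of diameter at least $s/8$ as red. Then every simple weak path in $\Lambda_{s/2,4s}$ with diameter at least $s/20$ and at most $k$ blue vertices is within uniform distance $\epsilon_1s/10$ of an open path through more than $k$ of its vertices.

Goodness depends only on the edges in $\Lambda_{s/4,8s}$ and on the colors of small clusters contained in this annulus. By (2.2), Theorem 1.3 and the transfer principle, its probability is as close to $1$ as we wish, for suitable $\epsilon_i$ and all large $s$.

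In a range of good scales, we have two consequences.

**Following.** Take a weak path with at most $k$ blue vertices, whose diameter is at least one fifth of the norm of one of its points. Cut it into pieces to which (G2) applies, and join the resulting open paths using (G1). This gives a red open path that follows the original path within relative distance $1/100$. By (G1), it is joined locally to any long open path through a vertex of the original path. In $\mathbb H$, (G1) also shows that the original path cannot touch the boundary line.

**Rerouting.** Let $V$ be a set of fewer than $k$ vertices, far from the ends of an open arm. Around each $v\in V$, one of the annuli in (G1) avoids $V$. If the arm visits $v$, then its parts before and after $v$ are joined within that annulus. So the arm can be rerouted locally to avoid $V$.

### 6.2. Proof of Theorems 1.1 and 1.2

We treat the all-blue words in the plane last. For every other word, let $A$ be the FK event from Section 2.3 that has one open arm for each red block, and let $\alpha$ be its exponent. For an all-red word in the plane this is the one-arm event. For an all-blue word in $\mathbb H$, let $A=F$ be the sure event and $\alpha=0$. We must show that the colored exponent is $\alpha$.

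*Upper bound.* Fix a large power of two $b$. Suppose that the colored arms cross $\Lambda_{s,bs}$ and that all scales near this annulus are good. Following one red arm from each block gives red open arms, which the blue arms separate. If both colors occur, there is also no open circuit. So $A(2s,bs/2)$ holds.

The union of $A(2s,bs/2)$ and the event that one of these scales is not good is a local event. Its probability is at most $b^{-\alpha+o(1)}$ for large $s$. Multiply over separated annuli using mixing, and let $b\to\infty$.

*Lower bound, Step 1: All scales can be made good.* Assume first that $m$ is large. Let $s_0$ be a power of two in $(m/8,m/4]$, and put $s_i=b^is_0$. Let $u_i$ be the probability that $F(s_0,s_l)$ holds for all $1\le l\le i$ and that all scales in $[s_0,s_i/64]$ are good. Put $u_0=1$. Proposition 2.3 and mixing give
$$u_{i+1}\ge\lambda u_i-\eta u_{i-1},\qquad\lambda=b^{-\alpha+o(1)}.$$
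Here $\eta$ is a constant times the probability that one of $O(\log b)$ consecutive scales is not good. We can arrange that $\eta\le\lambda^2/4$ and $u_1\ge\lambda/2$. By induction, $u_i\ge(\lambda/2)^i$.

Take the first $i$ with $s_i\ge256n$, and color the clusters of the open arms red. This costs a constant factor and does not affect goodness.

*Lower bound, Step 2: The colored arms exist.* By rerouting and Menger's theorem, each open arm yields $k$ open crossings of $\Lambda_{s_0,s_i}$ that are disjoint within $\Lambda_{m,n}$. From each of them keep the first crossing of $\Lambda_{m,n}$. The dual arms, stopped in the same way, show that these red crossings form consecutive groups.

Consider a gap between two groups, or between a group and the boundary line. Suppose that it does not contain $k$ disjoint strong blue crossings. By Menger's theorem and planar duality, a weak path with fewer than $k$ blue vertices crosses the gap. Extend this path along the red crossings at its ends, and apply the following property. If the path touches the boundary line, we have a contradiction at once. Otherwise we get an open path joining the two groups inside $\Lambda_{s_0,s_i}$, which contradicts the dual arm between them.

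When there is only one group in the plane, apply this argument in the universal cover of the annulus. For an all-blue word in $\mathbb H$, the only gap is the whole half-annulus. In all cases the arms prescribed by $\tau$ exist. Letting $b\to\infty$ gives the lower bound.

For bounded $m\ge|\tau|$, apply this bound at a large fixed inner radius to a word with longer blocks. Among its arms, select arms spelling $\tau$ whose inner endpoints are far from each other and from the corners. Finite energy lets us continue them disjointly to $\partial\Lambda_m$.

*Blue arms in the plane.* Put $u=\sqrt{1-r}$, so that $a(u)=(\arcsin\sqrt r)^2/(2\pi^2)$. A blue arm requires all the clusters counted by $N(m,n)$ to be blue. This count is at least the sum of the counts in separated subannuli, minus one for each subannulus. Mixing and Lemma 5.1 give the upper bound.

For the lower bound, cover $\Lambda_{m,n}$ by annuli $\Lambda_{s,bs}$, with consecutive ones overlapping in an annulus of ratio $4$. Require the following:

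- no annulus $\Lambda_{s,bs}$ contains a weak circuit around the origin with fewer than $k$ blue vertices;
- no overlap is crossed by a weak path with fewer than $k$ blue vertices.

At good scales, following shows that the first requirement holds if all clusters counted by $N(s/2,2bs)$ are blue. By Lemma 5.1, it therefore has probability at least $b^{-a(u)+o(1)}$ for large $s$. At good scales, the second requirement holds if there is a dual circuit in the middle of the overlap, so its probability is bounded below. At bounded scales, require all vertices to be blue.

These events are all increasing in blue, and the fuzzy Potts measure is positively associated [KW]. Their intersection thus has probability at least the product of their probabilities. On it, every weak circuit around the origin in $\Lambda_{m,n}$ has at least $k$ blue vertices. Menger's theorem gives $k$ disjoint blue arms, and letting $b\to\infty$ completes the proof. ∎

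## Appendix A. Separation of FK arms

We prove Proposition 2.3(a) and (b) by Kesten's method [Ke]. See [GMM] for a general separation theorem that includes $q=4$.

*Gluing.* Suppose that an open arm is required to visit a given box, and that all other arms are required to avoid a tube containing a neighborhood of this box. Given the configuration outside the tube, the event is increasing in the tube. By FKG and RSW, we can add a circuit around the box and a crossing of the tube at constant cost. The same holds for dual arms, and disjoint tubes can be treated one after another.

For (b), use mixing to factorize $H\cap F(s,S)$ and $F(2S,S')$, and glue in each sector within $\Lambda_{S/2,4S}$. Part (a) then replaces $F(2S,S')$ by $A(2S,S')$. Gluing also shows that extending $F$ by one scale at either end costs a constant factor.

For a single open arm in the plane, (a) follows directly from FKG and RSW. In the other cases, $A(s,S)$ implies that $2j$ loop segments cross the annulus. Call a radius $t$ *bad* if, for some $z\in\partial\Lambda_t$, four segments cross $\Lambda_{\delta t,t/4}(z)$. In $\mathbb H$, also call $t$ bad if one segment does so for some $z\in\partial\Lambda_t$ within $\delta t$ of the boundary line. By (2.2), given $\eta>0$, we can choose $\delta$ so that every large $t$ is bad with probability at most $\eta$.

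Among the radii $16^is\in[16s,S/16]$, let $t$ and $t'$ be the first and the last that are not bad. If $t<t'$, choose each arm along one side of a different loop segment. This gives arms across $\Lambda_{t,t'}$ whose endpoints are at relative distance at least $\delta/2$ from the other arms and from the boundary line. Fix these endpoints approximately and glue, at a cost depending on $\delta$, to obtain $F(t/4,4t')$.

Suppose that $i$ radii were skipped at the inner end and $i'$ at the outer end. Extending to $F(s,S)$ costs at most a factor $C^{i+i'}$, with $C$ independent of $\delta$. By mixing, the skipped radii are all bad at a cost $(C\eta)^{i+i'}$. Hence this part of $A(s,S)$ has probability at most
$$C_\delta\,(C^2\eta)^{i+i'}\,\mathbb P(F(s,S)),$$
which is summable for small $\eta$.

The event that all but at most one of the radii are bad has probability $O((s/S)^\xi)$, where $\xi\to\infty$ as $\eta\to0$. This is $O(\mathbb P(F(s,S)))$ for small $\eta$, by the polynomial lower bound from RSW. ∎
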